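\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rp}{\R_+}
\newcommand{\Rpoly}{\R_P}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\grid}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\note}[1]{\hfill$\blacktriangleright$ #1}

\title{Polynomial Time and Polynomial Differential Equations\\ of Polynomial Length: A Direct Proof}
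\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez, Gra\c{c}a and Pouly proved that polynomial time is captured by polynomial ordinary differential equations whose solution curves have polynomial length. We give a short, self-contained proof of both forms of their theorem.

\medskip\noindent\textbf{Real functions.}
We compute any polynomial-time function on a compact interval with one explicit three-line system, which becomes a polynomial system with rational coefficients. It runs a program in homogeneous coordinates. A comparison that is too close to call can then shrink the state vector but cannot corrupt it. No closure properties or intermediate notions of analog computability are needed.

\medskip\noindent\textbf{Languages.}
The same system with one more integrator recognizes any language in $\PTIME$. For both forms, the converse is proved by Taylor's method with a fixed step.
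\end{abstract}

\section{Introduction}

The theorem of Bournez, Gra\c{c}a and Pouly \cite{BGP16,BGP17} can be read in two ways.

\head{Implicit complexity}
It defines polynomial time without machines. A language is in $\PTIME$ exactly when some polynomial ordinary differential equation (ODE), started from the encoding of a word, reaches its decision along a curve of polynomial length. The polynomial-time real functions of computable analysis \cite{Ko91} have a similar description.

\head{Analog computers}
Polynomial ODEs describe Shannon's General Purpose Analog Computer \cite{Sha41,GC03}. This model was known to compute the same real functions as Turing machines \cite{BCGH07}. The theorem adds that the two models are polynomially equivalent when an analog computation is charged for its length.

\head{A direct proof}
The statement is short, but the original proof is long. Its main obstacle is that a machine reads digits of its real input, whereas a flow depends continuously on that input. Some inputs must therefore fall between the two outcomes of a test. A smooth simulation then blends two configurations into a meaningless one. The flow must also keep improving its answer forever, so it has to recover from such accidents and from its own early errors.

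We deal with these problems by two devices. First, a configuration $X$ is represented by any multiple $\lambda(1,X)$ with $0\le\lambda\le1$, and the two branches of a test are separated by a dead zone in which neither is taken. An ambiguous test only decreases $\lambda$. The output is pulled towards the result of the computation with a strength proportional to $\lambda^2$, so an aborted computation does no harm. Second, the simulation is driven by the clock $t^c(1-\cos t)$. This clock returns to zero periodically and climbs higher each time. It thus restarts the computation with more steps and more precision, without any counter or controller.

\medskip
Section~\ref{sec:results} contains the statements, and Section~\ref{sec:discussion} compares the proof with earlier work. Section~\ref{sec:overview} gives the whole construction and the lemmas that describe it. Their proofs are in Appendices~\ref{app:solve} and~\ref{app:simulate}.

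\section{Our Results}\label{sec:results}

A \emph{polynomial initial value problem} (PIVP) is a system
\[
y(0)=y_0,\qquad y'(t)=p(y(t)),
\]
where $p$ is a vector of polynomials. Norms and distances are taken in the supremum norm unless stated otherwise. The length of a solution is $\len_y(0,t)=\int_0^t\norm{y'(s)}\,ds$. We write $\Rp=[0,\infty)$, and $\Rpoly$ for the field of polynomial-time computable reals.

Following \cite{Ko91}, an \emph{oracle} for $x$ answers the unary query $j$ with a multiple of $2^{-j}$ that is within $2^{-j}$ of $x$. A function $f:[a,b]\to\R$ is \emph{computable in polynomial time} if some machine, given $n$ and any oracle for any $x\in[a,b]$, outputs a dyadic number within $2^{-n}$ of $f(x)$ in time $\poly(n)$.

\begin{remark}[Coefficients]
Fix any field $\K$ with $\Q\subseteq\K\subseteq\Rpoly$. The systems we construct have coefficients in $\Q$, and the systems we solve may have coefficients in $\Rpoly$. Hence the proof covers both the coefficient fields of \cite{BGP16} and the rational version of \cite{BGP17}.
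\end{remark}

We prove the two main theorems of \cite{BGP16}.

\begin{theorem}[Real functions]\label{th:real}
Let $a,b\in\Rpoly$. A function $f:[a,b]\to\R$ is computable in polynomial time if and only if $f\in\AP$.
\end{theorem}

\begin{theorem}[Languages]\label{th:lang}
A language is in $\PTIME$ if and only if it is analog-recognizable.
\end{theorem}

\begin{definition}[The class $\AP$]
A function $f:[a,b]\to\R$ is in $\AP$ if there are vectors of polynomials $p,q$ over $\K$ and a polynomial $\Omega$ such that, for each $x\in[a,b]$, some $y:\Rp\to\R^d$ satisfies for all $t,\mu\in\Rp$:
\begin{itemize}
\item $y(0)=q(x)$ and $y'(t)=p(y(t))$; \note{dynamics}
\item if $\len_y(0,t)\ge\Omega(|x|,\mu)$, then $|y_1(t)-f(x)|\le e^{-\mu}$; \note{convergence}
\item $\len_y(0,t)\ge t$. \note{progress}
\end{itemize}
\end{definition}

A word $w$ over $\Gamma=\{0,\dots,\kappa-2\}$ is encoded by $\psi(w)=\bigl(\sum_{i=1}^{|w|}w_i\kappa^{-i},\,|w|\bigr)$.

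\begin{definition}[Analog recognizability]
A language $\mathcal L\subseteq\Gamma^*$ is \emph{analog-recognizable} if there are vectors of polynomials $p,q$ over $\K$ and a polynomial $\Omega$ such that, for each $w\in\Gamma^*$, some $y:\Rp\to\R^d$ satisfies for all $t\in\Rp$:
\begin{itemize}
\item $y(0)=q(\psi(w))$ and $y'(t)=p(y(t))$; \note{dynamics}
\item if $|y_1(t)|\ge1$, then $|y_1(s)|\ge1$ for all $s\ge t$; \note{stability}
\item if $\len_y(0,t)\ge\Omega(|w|)$, then $y_1(t)\ge1$ for $w\in\mathcal L$ and $y_1(t)\le-1$ for $w\notin\mathcal L$; \note{decision}
\item $\len_y(0,t)\ge t$. \note{progress}
\end{itemize}
\end{definition}

\section{Discussion}\label{sec:discussion}

\head{What the proof avoids}
The proof in \cite{BGP16} develops a theory of generable functions and shows that $\AP$ coincides with five other classes: weak, robust, strong, extreme and online computability. It then proves closure under composition, iteration, limits and mixing, and builds rounding, digit-extraction and re-encoding functions. Its converse relies on the solver of \cite{PG16}. The journal version \cite{BGP17} draws on companion papers, among them \cite{BGP16b}, for much of this theory.

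None of these results is used here. From analysis we need only existence and uniqueness for ODEs, variation of constants, Gr\"onwall's inequality and Taylor's formula. The simulation has a single error induction, which serves both theorems. It ignores the early part of the trajectory, where a crude bound suffices. This lets us start from zero, so rational coefficients come at no extra cost. The equivalences and closure properties just listed have their own interest, and we do not reprove them.

\head{Related work}
Several ingredients are borrowed. Iterating a map with two variables that take turns is Branicky's technique \cite{Bra95}, which he traces to Brockett. Gra\c{c}a, Campagnolo and Buescu \cite{GCB08} adapted it to polynomial ODEs. Steep sigmoid gates and polynomially bounded simulations appear in \cite{PBG12,BGP16}, and recomputing with growing precision appears in \cite{BCGH07,BGP16}. Our programs are a special case of those of Blum, Shub and Smale \cite{BSS89}. They use the stack encoding of Siegelmann and Sontag \cite{SS95} and the classical Newton--Schulz iteration for the sign function.

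The use of two grids, one of which must be safe for the input, comes from the mixing argument of \cite{BGP16}. Here the grids are tried in turn and no mixing function is needed. For the converse, Taylor methods of growing order are standard, and a running time polynomial in the time horizon, the precision and the size of the solution is obtained in \cite{BGP12}. We include a short proof, with a stopping rule that avoids computing lengths. I know of no earlier use, for this problem, of the homogeneous dead zone or of the returning clock.

Among later works, Blanc and Bournez \cite{BB23} characterize polynomial-time real functions by a function algebra based on discrete ODEs. Chen and Huang \cite{CH26} start from the theorem and compile polynomial-length systems into bounded ones. Bournez \cite{Bou26} studies $\PTIME$ and PSPACE through one polynomial field that serves for both its Euler steps and its flow, and also considers polynomial length. I have seen only excerpts of that paper. They concern decision problems and use a generable initialization.

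\section{Overview of the proof}\label{sec:overview}

Throughout, $\poly(\cdot)$ and $O(\cdot)$ hide constants that depend only on the fixed machine or system under discussion.

\subsection{Polynomial length implies polynomial time}

A curve has length at least $\Lambda$ once it has run for time $\Lambda$, by the progress condition, or once it has moved a distance $\Lambda$. It is therefore enough to follow it for polynomial time inside a ball of polynomial radius.

\begin{theorem}[Following a PIVP, Appendix~\ref{app:solve}]\label{th:solve}
Fix a vector $p$ of polynomials over $\Rpoly$. There is an algorithm with the following property. Let $y:\Rp\to\R^d$ satisfy $y'=p(y)$ and $\len_y(0,t)\ge t$ for all $t$. Given an oracle for $y(0)$ and $\Lambda,n\in\N$ with $\norm{y(0)}\le\Lambda$, the algorithm runs in time $\poly(\Lambda+n)$ and returns a point within $2^{-n}$ of $y(t^*)$, for some $t^*$ with $\len_y(0,t^*)\ge\Lambda$.
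\end{theorem}

This gives the ``if'' parts of both theorems. For $f\in\AP$, choose $\Lambda=\poly(n)$ exceeding $\Omega(|x|,n+1)$ and $\norm{q(x)}$ for all $x\in[a,b]$. An oracle for $q(x)$ can be simulated in polynomial time from one for $x$. Computing $y_1(t^*)$ within $2^{-n-1}$ gives $f(x)$ within $2^{-n}$. For a language, choose $\Lambda=\poly(|w|)$ exceeding $\Omega(|w|)$ and $\norm{q(\psi(w))}$. Computing $y_1(t^*)$ within $1/2$ reveals its sign.

\subsection{Polynomial time implies polynomial length}

Fix a polynomial-time algorithm $A$. Its inputs are $k,m\in\N$, in unary, and a multiple $r\in[0,1]$ of $2^{-k}$. Its output is a dyadic number $A(k,m,r)\in[0,1]$. We think of $r$ as a $k$-bit approximation of a real input $x$, and of $m$ as the length of a word. The ``only if'' parts of both theorems follow from the next statement (Appendix~\ref{app:main}).

\begin{theorem}[Simulation, Appendix~\ref{app:sim}]\label{th:sim}
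There are vectors of polynomials $p,q$ over $\Q$ and an integer $C\ge1$ such that the following holds for all $x\in[0,1]$ and $m\in\N$. The solution of $y(0)=q(x,m)$, $y'=p(y)$ exists on $\Rp$ and satisfies $\norm{y(t)}\le\poly(t+m)$. Its coordinates include $t$, $m$ and an output $z(t)$ with this property. If an integer $k_0\ge C(m+1)$ and a closed interval $J$ satisfy
\[
A(k,m,r)\in J\quad\text{whenever }k\ge k_0\text{ and }|r-x|\le2^{-k},
\]
then $\dist(z(t),J)\le2^{-k_0}$ for all $t\ge20k_0+40$.
\end{theorem}

\head{The program}
We first describe an exact computation on real numbers. It derives a precision $k$ from a real parameter $\nu$, locates $x$ by binary search, and calls $A$. The search uses the grid $\grid_k$ of \emph{odd} multiples of $2^{-k}$, so that $x$ cannot be very close to two consecutive grids.

\begin{lemma}[Program, Appendix~\ref{app:program}]\label{lem:program}
There are integers $c,d\ge2$, polynomial maps $P_+,P_-:\R^d\to\R^d$ and an affine map $I:\R^3\to\R^d$, all over $\Q$, with the following properties. For $x\in[0,1]$, $m\in\N$ and real $\nu\ge m+1$, put $k=\lceil\nu/20\rceil$ and define the \emph{run} on $(x,m,\nu)$ by
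\[
X_0=I(x,m,\nu),\qquad
X_{j+1}=\begin{cases}P_+(X_j)&\text{if }X_{j,1}>0,\\ P_-(X_j)&\text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item[(a)] We have $\norm{X_j}=O(\nu)$, and the run is constant from some index $T=O(\nu^{c-1})$ on. Its \emph{output} $X_{T,d}$ equals $A(k,m,r)$ for some $r$ with $|r-x|\le2^{-k}$.
\item[(b)] If $\dist(\nu,20\Z)\ge1$ and $\dist(x,\grid_k)\ge2^{-k-2}$, then the run is \emph{clear}, meaning that $|X_{j,1}|\ge1$ for all $j$.
\end{enumerate}
\end{lemma}

Every run has a correct output, whether or not it is clear.

\head{One step in homogeneous coordinates}
For $X\in\R^d$ write $\widehat X=(1,X)$, with coordinates numbered $0,\dots,d$. Let $D\ge1$ bound the degrees of $P_\pm$. Homogenizing $(1,P_\pm)$ to degree $D$ gives polynomial maps $H_\pm$ on $\R^{d+1}$ with
\[
H_\pm(\lambda\widehat X)=\lambda^D\bigl(1,P_\pm(X)\bigr).
\]
Let $\sigma(\xi)=1/(1+e^{-\xi})$, so that $0<\sigma(\xi)\le e^{\xi}$ and $0<1-\sigma(\xi)\le e^{-\xi}$. For a gain $K\ge0$, define
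\[
F_K(U)=\sigma\bigl(K(2U_1-1)-|U|^2\bigr)H_+(U)+\sigma\bigl(K(-2U_1-1)-|U|^2\bigr)H_-(U),
\]
where $|U|$ is the Euclidean norm. For large $K$ the two gates open at $U_1\approx1/2$ and $U_1\approx-1/2$, so they are never open together. The term $|U|^2$ serves only to make $F_K$ bounded. To a run we attach the compact convex sets
\[
V_j=\{\widehat X_j\}\ \text{ if the run is clear},\qquad
V_j=\{\lambda\widehat X_j:0\le\lambda\le1\}\ \text{ otherwise}.
\]

\begin{lemma}[Step, Appendix~\ref{app:step}]\label{lem:step}
\leavevmode
\begin{enumerate}
\item[(a)] $\norm{F_K(U)}=O(1+K^D)$ for all $K\ge0$ and $U\in\R^{d+1}$.
\item[(b)] Consider a run with $\norm{\widehat X_j}\le R$ for all $j$, and let $K\ge4(d+1)(R+1)^2$. If $\dist(U,V_j)\le\delta\le1/8$, then $\dist(F_K(U),V_{j+1})\le L\,(\delta+e^{-K/2})$, where $1\le L=\poly(R)$.
\end{enumerate}
\end{lemma}

\head{The system}
Put
\[
K=t^{2c+2},\qquad\theta=t^c(1-\cos t),\qquad S(\xi)=\sigma\bigl(K(2\xi-1)\bigr),\qquad\rho=S(5-\theta).
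\]
The switch $S(\xi)$ is at most $e^{-K}$ for $\xi\le0$, at least $1/2$ for $\xi\ge1/2$, and at least $1-e^{-K}$ for $\xi\ge1$. The unknowns $u,v\in\R^{d+1}$ and $z\in\R$ all start at $0$ and satisfy
\begin{equation}\label{eq:system}
\boxed{\;\begin{aligned}
v'&=K\,S(\sin\theta)\,\bigl(\rho\,\widehat I(x,m,t)+(1-\rho)F_K(u)-v\bigr),\\
u'&=K\,S(-\sin\theta)\,\bigl(F_K(v)-u\bigr),\\
z'&=K\,S(\sin t)\,S(-\cos t)\,u_0\,(u_d-u_0z),
\end{aligned}\;}
\end{equation}
where $\widehat I=(1,I)$. Appendix~\ref{app:pivp} shows that this is a polynomially bounded PIVP once its sines, cosines and gates are treated as variables.

A \emph{round} is an interval $[\tau,\tau+2\pi]$ with $\tau\in2\pi\N$. In its first half, $\theta$ climbs from $0$ to about $2\tau^c$. While $\theta\le\pi$, the variable $v$ loads an initial configuration with $\nu\approx\tau$. Then $u$ and $v$ perform one step each in turn. In the second quarter of the round the run has ended and $z$ reads its output. In the second half $\theta$ falls back to $0$, and it does not matter what $u$ and $v$ do.

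\begin{lemma}[One round, Appendix~\ref{app:round}]\label{lem:round}
There is a constant $C$ such that, for each round with $\tau\ge C(m+1)$, some $\nu\in[\tau,\tau+\pi]$ has the following property. If $g$ is the output of the run on $(x,m,\nu)$, then throughout the round
\[
z'=\alpha(t)(g-z)+E(t),\qquad\alpha(t)\ge0,\qquad|E(t)|\le e^{-t}.
\]
If this run is clear, then also $\int_\tau^{\tau+2\pi}\alpha\ge\tau$.
\end{lemma}

Thus every late round pulls $z$ towards a good value, and a clear round pulls hard. Theorem~\ref{th:sim} follows because clear rounds occur with bounded gaps.

\appendix

\section{Polynomial length implies polynomial time}\label{app:solve}

\begin{proof}[Proof of Theorem~\ref{th:solve}]
Treat the coefficients of $p$ as additional constant coordinates of $y$, and enlarge $\Lambda$ to bound them. Lengths do not change, and $p$ now has integer coefficients. Call the sum of the absolute values of the coefficients of a polynomial its \emph{weight}. Let the integers $B,D\ge1$ bound the weights and degrees of the components of $p$. Put
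\[
R=2\Lambda+4,\qquad M=BDR^D,\qquad h=\frac1{2M},\qquad N=2M\Lambda+n+2.
\]
On the ball of radius $R$, the field $p$ is bounded by $M$ and is $M$-Lipschitz. So a solution that starts in the ball of radius $R-1$ stays in the ball of radius $R$ for time $h$. By Gr\"onwall's inequality, the distance between two such solutions grows in that time by a factor at most $e^{1/2}<2$.

The $j$-th derivative of a solution is $p^{[j]}(y)$, where $p^{[0]}$ is the identity and $p^{[j+1]}=\sum_l p_l\,\partial_lp^{[j]}$. The degree of $p^{[j]}$ is at most $1+j(D-1)\le(j+1)D$. Passing to $p^{[j+1]}$ multiplies the weight by at most $B$ times this degree. Hence $p^{[j]}$ has weight at most $j!(BD)^j$, and for $j\ge1$ we get $\norm{p^{[j]}}\le j!M^j$ on the ball of radius $R$. By Taylor's formula, if $\norm Y\le R-1$, then
\[
\Phi(Y)=\sum_{j<N}\frac{h^j}{j!}\,p^{[j]}(Y)
\]
is within $(Mh)^N=2^{-N}$ of the solution from $Y$ at time $h$. Since the dimension is fixed, these polynomials have $\poly(N)$ terms with coefficients of $\poly(N)$ bits. They can be computed, and evaluated exactly at dyadic points, in polynomial time.

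Let $Y_0$ approximate $y(0)$ within $2^{-N}$, and let $Y_{i+1}$ be $\Phi(Y_i)$ rounded to a multiple of $2^{-N}$ in each coordinate. Return the first $Y_i$ for which $ih\ge\Lambda$ or $\norm{Y_i}\ge R-2$. This takes at most $2M\Lambda$ steps.

Put $\epsilon_i=\norm{Y_i-y(ih)}$. If the algorithm continues at step $i$ and $\epsilon_i\le1$, then $Y_i$ and $y(ih)$ both lie in the ball of radius $R-1$, so $\epsilon_{i+1}\le2\epsilon_i+2^{1-N}$. By induction, $\epsilon_i\le(3\cdot2^i-2)2^{-N}\le2^{-n}$ up to and including the last step. At the stopping time $t^*=ih$, either $t^*\ge\Lambda$ or $\norm{y(t^*)}\ge R-3>\norm{y(0)}+\Lambda$. In both cases $\len_y(0,t^*)\ge\Lambda$.
\end{proof}

\section{Polynomial time implies polynomial length}\label{app:simulate}

\subsection{Proof of Lemma~\ref{lem:program}}\label{app:program}

Consider flowcharts with finitely many real registers. An instruction either assigns to a register a rational polynomial in the registers, or tests whether a rational affine function of the registers is positive. Call a test \emph{clear} if the tested value has absolute value at least $1$.

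\head{Discrete computation}
A counter $i\in\N$ has the clear test $2i-1>0$. A stack of bits $\beta_1\dots\beta_l$, with $\beta_1$ on top, is stored as $s=\sum_i(2\beta_i+1)4^{-i}$. Then $s=0$ if the stack is empty, $s\in[\frac14,\frac12)$ if its top is $0$, and $s\in[\frac34,1)$ if its top is $1$. The clear tests $8s-1>0$ and $8s-5>0$ distinguish these cases. Pushing $\beta$ is $s\leftarrow(s+2\beta+1)/4$, and popping it is the inverse map. Two stacks make a tape.

A flowchart can therefore simulate a Turing machine with constant overhead and clear tests, and can pass counters to it in unary. It can also load a binary number $\beta_0.\beta_1\dots\beta_l$ produced by the machine: start from $s=0$ and do $s\leftarrow s/2+\beta_i$ for $i=l,\dots,0$.

\head{Comparisons}
To decide whether $x>\xi$, for $\xi\in\grid_k\cap[0,1]$, load $\xi$ and set $s\leftarrow x-\xi$. Apply $s\leftarrow(3s-s^3)/2$ a total of $3(k+1)$ times, and test $2s>0$. This map sends $[-1,1]$ to itself, preserves signs and never decreases $|s|$. So the answer is always correct. The map multiplies $|s|$ by at least $11/8$ while $|s|\le1/2$, and $(11/8)^3>2$. So the test is clear if $|x-\xi|\ge2^{-k-2}$.

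\head{The flowchart}
On input $(x,m,\nu)$, with the other registers at $0$, do the following.
\begin{enumerate}
\item While $\nu>0$, subtract $20$ from $\nu$ and increment $k$. This computes $k=\lceil\nu/20\rceil$ for the original $\nu$. The tests are clear if $\dist(\nu,20\Z)\ge1$.
\item By binary search, using at most $k$ comparisons, find the number $i$ of points of $\grid_k\cap[0,1]$ that are less than $x$. Then $r=2i\cdot2^{-k}$ lies in $[0,1]$, and $|r-x|\le2^{-k}$.
\item Compute $A(k,m,r)$, load it into the last register, and halt.
\end{enumerate}
Since $k,m=O(\nu)$, this takes $O(\nu^{c-1})$ steps for some $c\ge2$, and all registers are $O(\nu)$. Under the hypotheses of (b), every test is clear.

\head{Normal form}
Add a register holding the number of the current instruction. Add a first register holding the value about to be tested, or $1$ if the current instruction is not a test. Let the halting instruction change nothing. For each instruction and each outcome, the next contents of all registers are rational polynomials in the present ones. Lagrange interpolation in the instruction number combines these polynomials into $P_+$ and $P_-$. The initial contents are affine in $(x,m,\nu)$, which defines $I$. \qed

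\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

(a) We have $\norm{H_\pm(U)}=O(|U|^D)$, which settles the case $|U|\le4K$. If $|U|>4K$, both gates are at most $e^{2K|U|-|U|^2}\le e^{-|U|^2/2}$, so $\norm{F_K(U)}=O(1)$.

(b) Choose $M=\poly(R)\ge1$ bounding $H_\pm$ and their Lipschitz constants on the ball of radius $R+1$. Choose $\lambda\in[0,1]$ with $\norm{U-\lambda\widehat X_j}\le\delta$, taking $\lambda=1$ if the run is clear. Suppose that the run takes the branch $P_+$. The other case is symmetric, since we use only $X_{j,1}\ge0$.

Then $U_1\ge-1/8$, so the gate of $H_-$ is at most $e^{-3K/4}$. Let $\gamma\in[0,1]$ be the gate of $H_+$. Since $H_+(\lambda\widehat X_j)=\lambda^D\widehat X_{j+1}$, we get
\[
\norm{F_K(U)-\gamma\lambda^D\widehat X_{j+1}}\le M\delta+Me^{-K/2}.
\]
If the run is not clear, then $\gamma\lambda^D\widehat X_{j+1}\in V_{j+1}$ and we are done. If it is clear, then $\lambda=1$ and $U_1\ge7/8$. As $|U|^2\le K/4$, this gives $1-\gamma\le e^{-K/2}$. Replacing $\gamma$ by $1$ then costs at most $Me^{-K/2}$. So $L=2M$ works in both cases. \qed

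\subsection{The system is a polynomially bounded PIVP}\label{app:pivp}

We use one fact about linear equations. Let $Y'=\alpha(t)(g(t)-Y)+E(t)$ on $[t_0,t_1]$, with $\alpha\ge0$ and piecewise continuous data. Suppose that the \emph{target} $g(t)$ stays within $\delta$ of a closed convex set $V$. Then
\begin{equation}\label{eq:relax}
\dist(Y(t_1),V)\le\omega\dist(Y(t_0),V)+(1-\omega)\delta+\int_{t_0}^{t_1}\norm E,
\qquad\omega=\exp\Bigl(-\int_{t_0}^{t_1}\alpha\Bigr).
\end{equation}
Indeed, by variation of constants, $Y(t_1)$ is $\omega Y(t_0)$, plus $1-\omega$ times an average of values of $g$, plus a term of norm at most $\int\norm E$. The distance to $V$ is convex and $1$-Lipschitz, which gives \eqref{eq:relax}.

By Lemma~\ref{lem:step}(a), the targets of $u$ and $v$ in \eqref{eq:system} are bounded by $\poly(t+m)$, whatever the state is. By \eqref{eq:relax} with $V=\{0\}$, so are $u$ and $v$. The equation for $z$ has the form $z'=-\alpha z+E$ with $\alpha\ge0$ and $|E|\le K|u_0u_d|$, so $z$ is polynomially bounded too. In particular, the solution exists on $\Rp$.

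Now adjoin as variables $t$, $x$, $m$, the sines and cosines of $t$ and $\theta$, and the nine values of $\sigma$ that occur in \eqref{eq:system}. The derivatives of $u$, $v$, $z$ and of the sines and cosines are rational polynomials in these variables. Each of the nine gates is $\sigma(Q)$, where $Q$ is a rational polynomial in $t,u,v,\sin t,\cos t,\sin\theta$. So its derivative $\sigma(Q)(1-\sigma(Q))Q'$ is also a rational polynomial in the variables.

At $t=0$ we have $K=\theta=0$ and $u=v=0$, so every $Q$ vanishes. Hence each initial value is one of $0$, $1$, $\frac12$, $x$, $m$. All the new variables are bounded by $t+m+1$. This gives the vectors $p,q$ and the growth bound of Theorem~\ref{th:sim}.

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

All estimates below hold for $\tau\ge C(m+1)$ with $C$ large enough. Throughout the round, $K$, $u$, $v$ and their targets are bounded by $\poly(\tau)$, while $K\ge\tau^{2c+2}$. Put $\varepsilon=\exp(-\tau^{c+1})$. Then $\poly(\tau)e^{-K/2}\le\varepsilon$ for each of the fixed polynomials that occur.

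\head{Phases}
On $[\tau,\tau+\pi]$ the clock $\theta$ increases from $0$ to $2(\tau+\pi)^c$, with $\theta'\le2\tau^c$. \emph{Phase $j$} is the part of this interval where $j\pi\le\theta\le(j+1)\pi$. All phases have $j\le\tau^c$, and only the last can be incomplete. In even phases call $v$ the \emph{writer} and $u$ the \emph{holder}. In odd phases exchange these names.

The holder's switch $S(\pm\sin\theta)$ is at most $e^{-K}$, so the holder moves by at most $\varepsilon$ during a phase. In a complete phase, the writer's switch is at least $1/2$ while $\theta$ crosses an interval of length $2\pi/3$, which takes time at least $\tau^{-c}$. So \eqref{eq:relax} applies to the writer with $\omega\le\exp(-\tau^{c+2}/2)$, and gives:
\begin{quote}
$(*)$ If the writer's target stays within $\eta\le1$ of a closed convex set during a complete phase, then the writer ends that phase within $\eta+\varepsilon$ of the set.
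\end{quote}

\head{Loading}
In phase $0$ we have $\rho\ge1-e^{-K}$. So the target of $v$ is within $\varepsilon$ of the set $\{\widehat I(x,m,\nu):\tau\le\nu\le\tau+\pi\}$, which is a segment because $I$ is affine. By $(*)$, $v$ ends phase $0$ within $2\varepsilon$ of $\widehat I(x,m,\nu)$ for some such $\nu$. Fix this $\nu$, its run $(X_j)$, the sets $V_j$, the halting index $T$ and the output $g$. Lemma~\ref{lem:step}(b) applies with $R=O(\tau)$ and $L=\poly(\tau)$.

\head{Stepping}
In the later even phases $\theta\ge2\pi>5$, so $\rho\le e^{-K}$. Hence in every phase after phase $0$, the writer's target is within $\varepsilon$ of $F_K$ applied to the holder. Put $\delta_j=2\varepsilon(3L)^j$ and $\delta=e^{-3\tau}$. For $j\le\tau^c$ we have
\[
\delta_j\le\exp\bigl(-\tau^{c+1}+O(\tau^c\log\tau)\bigr)\le\delta/2.
\]
We claim that the writer of each complete phase $j$ ends it within $\delta_j$ of $V_j$. This holds for $j=0$. If it holds for $j$, then throughout phase $j+1$, complete or not:
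\begin{enumerate}
\item[(i)] the holder is within $\delta_j+\varepsilon\le\delta$ of $V_j$;
\item[(ii)] the writer's target is within $L(\delta_j+2\varepsilon)+\varepsilon\le\delta_{j+1}-\varepsilon$ of $V_{j+1}$, by Lemma~\ref{lem:step}(b).
\end{enumerate}
If phase $j+1$ is complete, (ii) and $(*)$ prove the claim for $j+1$.

\head{Reading}
On $W=[\tau+\frac\pi2,\tau+\pi]$ we have $\theta\ge\tau^c$. Since $T=O(\tau^{c-1})$, every phase $j$ that meets $W$ has $j\ge T+2$, so $V_{j-2}=V_{j-1}=V_j=V_T$. If $u$ is the holder in such a phase, it is within $\delta$ of $V_T$ by (i). If $u$ is the writer, it starts within $\delta$ of $V_T$ by (i) for the preceding phase, and stays so by (ii) and \eqref{eq:relax}. The points of $V_T$ have coordinates $0$ and $d$ equal to $\lambda$ and $\lambda g$, with $\lambda,g\in[0,1]$. Therefore, on $W$,
\[
|u_0|\le2,\qquad|u_d-gu_0|\le2\delta,\qquad\text{and }u_0\ge\tfrac12\text{ if the run is clear.}
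\]
The equation for $z$ reads $z'=\alpha(g-z)+E$, where
\[
\alpha=K\,S(\sin t)S(-\cos t)\,u_0^2\ge0,\qquad E=K\,S(\sin t)S(-\cos t)\,u_0(u_d-gu_0).
\]
On $W$ we have $|E|\le4K\delta\le e^{-t}$. Elsewhere in the round one of the two switches is at most $e^{-K}$, so again $|E|\le e^{-t}$. On $[\tau+\frac{2\pi}3,\tau+\frac{5\pi}6]\subseteq W$ both switches are at least $1/2$. If the run is clear, then $\alpha\ge K/16$ there, and $\int_\tau^{\tau+2\pi}\alpha\ge\tau$. \qed

\subsection{Proof of Theorem~\ref{th:sim}}\label{app:sim}

Only the statement about $z$ remains. The grids $\grid_{k_0+1}$ and $\grid_{k_0+2}$ are at distance $2^{-k_0-2}$, so $x$ is at distance at least $2^{-k_0-3}$ from one of them. Thus $\dist(x,\grid_k)\ge2^{-k-2}$ for some $k\in\{k_0+1,k_0+2\}$. The interval $[20k-19,20k-1]$ is longer than $4\pi$, so it contains a round $[\tau,\tau+2\pi]$. The parameter $\nu$ of this round has $\lceil\nu/20\rceil=k$ and $\dist(\nu,20\Z)\ge1$. Its run is therefore clear, by Lemma~\ref{lem:program}(b).

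This round and all later ones have $\nu>20k_0$, so their outputs lie in $J$ by Lemma~\ref{lem:program}(a). Apply Lemma~\ref{lem:round} to these rounds, and then \eqref{eq:relax} on $[\tau,t]$ with $V=J$ and $\delta=0$. For $t\ge20k_0+40>\tau+2\pi$, we obtain
\[
\dist(z(t),J)\le e^{-\tau}\bigl(|z(\tau)|+1\bigr)+\int_\tau^\infty e^{-s}\,ds\le\poly(\tau)\,e^{-\tau}\le2^{-k_0}.
\]
The last inequality holds for large enough $C$, since $\tau\ge20k_0\ge20C$. \qed

\subsection{Proof of Theorems~\ref{th:real} and~\ref{th:lang}, ``only if''}\label{app:main}

\head{From time to length}
Suppose that the solution $y$ of a PIVP is bounded by $\poly(t+m)$ and has a coordinate whose derivative is at least $1$. Then $y'=p(y)$ is polynomially bounded as well, so
\[
t\le\len_y(0,t)\le Q(t+m)
\]
for a polynomial $Q$ that is strictly increasing on $\Rp$. The progress condition holds, and $\len_y(0,t)\ge Q(t_0+m)$ forces $t\ge t_0$. For such a system it is enough to show that the answer is correct from a polynomially bounded \emph{time} on.

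\head{Real functions}
Let $f:[a,b]\to\R$ be computable in polynomial time. Let $B\ge1$ be a power of two that bounds $|x|$ and $|f(x)|$ on $[a,b]$. Put $\bar x=(x+B)/(2B)$ and $\bar f(\bar x)=(f(x)+B)/(2B)$, both in $[0,1]$. Some oracle machine computes $\bar f$ in time $\Pi(n)$, where $\Pi$ is a polynomial with coefficients in $\N$ and $\Pi(n)\ge n$.

Define $A(k,m,r)$ as follows. Take the largest $n$ with $\Pi(n)<k$ and run the machine on $n$ for $\Pi(n)$ steps, answering each query $j$ with a multiple of $2^{-j}$ nearest to $r$. Clip the result to $[0,1]$. If there is no such $n$ or no result, return $0$. Every query has $j<k$, so if $|r-\bar x|\le2^{-k}$ the answers are valid for $\bar x$. In that case $|A(k,m,r)-\bar f(\bar x)|\le2^{-n}$ for every $n$ with $\Pi(n)<k$.

Apply Theorem~\ref{th:sim} to the input $(\bar x,0)$ with $k_0=\Pi(n)+C$. It gives $|z(t)-\bar f(\bar x)|\le2^{1-n}$ for all $t\ge20(\Pi(n)+C)+40$. Adjoin the first coordinate $y_1=2Bz-B$. The initial condition is a rational polynomial in $x$. Taking $n=\lceil2\mu\rceil+\log_2(4B)$, we get $|y_1(t)-f(x)|\le e^{-\mu}$ from time $\poly(\mu)$ on. Hence $f\in\AP$.

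\head{Languages}
Let $\mathcal L\in\PTIME$. Define $A(k,m,r)$ by rounding $r$ to a nearest multiple of $\kappa^{-m}$ and reading its $m$ fractional digits in base $\kappa$. Return $1$ if they form a word of $\mathcal L$, and $0$ otherwise. If $(x,m)=\psi(w)$, $k\ge\kappa m+2$ and $|r-x|\le2^{-k}$, then these digits are $w$.

Apply Theorem~\ref{th:sim} with $k_0=(C+\kappa)(m+1)$, and put $t_0=20k_0+40$ and $\zeta=2z-1$. For $t\ge t_0$ we get $\zeta(t)\ge1/2$ if $w\in\mathcal L$, and $\zeta(t)\le-1/2$ otherwise.

It remains to make the decision stable. Choose a polynomial $M=M(m)\ge1$ with coefficients in $\N$ such that $\int_0^{t_0}|\zeta|\le M/2$ for all inputs. Multiply the vector field by $M$, which is allowed because $m$ is a constant coordinate. Then adjoin a first coordinate with $y_1(0)=0$ whose derivative is twice the output coordinate minus $1$. Thus
\[
y_1'(t)=\zeta(Mt),\qquad y_1(t)=\frac1M\int_0^{Mt}\zeta.
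\]
Up to time $t_0/M$ we have $|y_1|\le1/2$. Afterwards $y_1$ moves in the correct direction with speed at least $1/2$. So $|y_1|$ reaches $1$ only with the correct sign, does so by time $t_0+3$, and never drops below $1$ again. The new system is still bounded by $\poly(t+m)$ and has the coordinate $Mt$. Hence $\mathcal L$ is analog-recognizable. \qed

\end{document}
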